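\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CK}{C\!K}
\newcommand{\scS}{\mathscr S}
\newcommand{\scT}{\mathscr T}
\newcommand{\frS}{\mathfrak S}
\newcommand{\Ess}{\mathcal{E}ss}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rect}{Rect}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wid}{wd}

\begin{document}
\title{Skew vexillary degeneracy loci classes in K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

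\begin{abstract}
We prove a determinant formula for the connective $K$-theory class of the degeneracy locus of any permutation whose diagram can be rearranged into a skew shape. It contains the formulas for vexillary and for $321$-avoiding permutations, and it yields determinant formulas for the corresponding double Grothendieck polynomials. We also prove the converse: no other permutation has a stable flagged determinant formula, even in cohomology.
\end{abstract}
\maketitle

\section{Introduction}

Consider vector bundles and maps $E_1\subset\dots\subset E_{n-1}\to H_{n-1}\surj\dots\surj H_1$ on a nonsingular variety $X$, with $\rk E_i=\rk H_i=i$. Each $w\in S_n$ has a rank function $r_w(p,q)=\sharp\{i\le p\mid w(i)\le q\}$ and a degeneracy locus
\[
X_w=\{x\in X\mid \rk(E_q|_x\to H_p|_x)\le r_w(p,q)\text{ for all }p,q\}.
\]
When $w$ is vexillary, Hudson--Matsumura \cite{HM} and Anderson \cite{An} expressed the $K$-theory class of $X_w$ as a determinant. Anderson--Chen--Tarasca \cite{ACT} then did the same for $321$-avoiding permutations. In both families, permuting the rows and columns of the diagram of $w$ produces a skew shape. Permutations with this property occur in \cite[Proposition 2.4]{BJS}, and Hopkins \cite{Ho} named them \emph{skew vexillary}. Our first goal is to extend the determinant formula of \cite{HM} to all of them (Theorem \ref{thmMain}). New cases, such as $32514$, appear already in $S_5$. The entries of the determinant are now built from Segre classes of alternating sums of several differences $H_p-E_q$, which are read off from the essential set.

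Our second goal is to show that this is the whole range of such formulas (Theorem \ref{thmConv}). All the formulas above are \emph{stable}: they keep their form when $w$ is replaced by $1^m\times w$. They are also \emph{flagged}: the bundle in position $(i,j)$ is $A_i-B_j$ for two increasing sequences $A$ and $B$. We prove that $w$ has a stable flagged determinant formula if and only if it is skew vexillary. If unrelated bundles are allowed in all the entries, we prove a weaker converse: the skew vexillary permutations form the largest class closed under inflation whose members have stable determinant formulas.

The classes $[X_w]$ are represented by double Grothendieck polynomials \cite{FL,Bu,Hu}, so we obtain Jacobi--Trudi formulas for these polynomials as well (Theorem \ref{thmGro}). They extend the Grassmannian case in \cite{HIMN} and the cases in \cite{HM,An,ACT}. The proof realizes a skew vexillary locus as a $321$-avoiding locus for new flags. The block matrix that does this is in the spirit of Zelevinsky's construction for quiver loci \cite{Ze}. A reduction from vexillary to Grassmannian permutations was used by Knutson--Miller--Yong \cite{KMY}.

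In cohomology, the determinant formulas go back to Kempf--Laksov \cite{KL} for Grassmannian permutations, to Lascoux--Sch\"utzenberger, Wachs \cite{Wa} and Fulton \cite{Fu} for vexillary ones, and to Billey--Jockusch--Stanley \cite{BJS} for $321$-avoiding ones. For single Schubert polynomials, and with no stability requirement, Hatam--Johnson--Liu--Macaulay \cite{HJLM} found determinants of elementary symmetric polynomials for another class of permutations. Our converse adapts the extraction of leading coefficients by which Reiner--Shaw--van Willigenburg \cite{RSW} recover the row overlaps of a skew shape from its Schur function.

Section \ref{SecCK} introduces the determinants. Section \ref{SecSkew} attaches virtual bundles to the rows of the shape of a skew vexillary permutation. The main formula is proved in Section \ref{SecMain} and applied to Grothendieck polynomials in Section \ref{SecGro}. Section \ref{SecConv} contains the converse.

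We work with quasi-projective schemes over an algebraically closed field of characteristic zero. Rank conditions are given their usual scheme structure, defined by minors.

\section{Segre classes and skew determinants}\label{SecCK}

We use the conventions of \cite{HM} for connective $K$-theory. Thus $\CK^*(X)$ is a graded $\ZZ[\beta]$-algebra which becomes the Chow ring at $\beta=0$ and the Grothendieck ring at $\beta=-1$, where the fundamental class $[Y]$ becomes $[\mathcal O_Y]$. Write $\bar z=-z/(1+\beta z)$ and set
\[
L_i=\ker(H_i\to H_{i-1}),\quad M_i=E_i/E_{i-1},\quad x_i=c_1(L_i),\quad y_i=c_1(M_i),\quad b_i=\bar y_i.
\]
The double Grothendieck polynomials $G_w(x|b)$ are determined by $G_{w_0}=\prod_{i+j\le n}(x_i+b_j+\beta x_ib_j)$ and by $G_{ws_p}=\pi_pG_w$ for $w(p)>w(p+1)$. Here $\pi_pf=\partial_p((1+\beta x_{p+1})f)$, and $\partial_p$ is the divided difference in $x_p,x_{p+1}$. If $X_w$ has pure codimension $\ell(w)$, then by \cite{Hu}
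\begin{equation}\label{eqXG}
[X_w]=G_w(x|b)\quad\text{in }\CK^*(X).
\end{equation}

Let $\Lambda$ be the free abelian group on the symbols $L_1,L_2,\dots,M_1,M_2,\dots$, in which we put $H_p=L_1+\dots+L_p$ and $E_q=M_1+\dots+M_q$. We write $V\le V'$ if all coefficients of $V'-V$ are nonnegative, and $\rk V$ for the sum of the coefficients of $V$.

\begin{defn}
The \emph{Segre classes} of $V=\sum a_kL_k+\sum a'_kM_k\in\Lambda$ are given by
\[
\scS(V;t)=\sum_{m\in\ZZ}\scS_m(V)t^m=\frac1{1+\beta t^{-1}}\prod_k\Bigl(\frac{1+\beta x_k}{1-x_kt}\Bigr)^{a_k}\Bigl(\frac{1+\beta y_k}{1-y_kt}\Bigr)^{a'_k}.
\]
For $l,k\in\ZZ$ we set
\[
\scT_{l,k}(V)=\sum_{s\ge0}\binom ks\beta^s\scS_{l-k+s}(V).
\]
This is the coefficient of $t^l$ in $(t+\beta)^k\scS(V;t)$, with $(t+\beta)^k$ expanded in powers of $\beta/t$.
\end{defn}

These expressions lie in $\ZZ[\beta][[x,y]]$. When only indices less than $n$ occur, we also regard them as classes on $X$. The $\scS_m(V)$ are then the Segre classes of \cite{HIMN,HM}.

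\begin{lem}\label{lemT}
\begin{enumerate}[(a)]
\item $\scT_{l,k}(V)=0$ if $l\le0<k$, and $\scT_{0,0}(V)=1$.
\item If $N$ is one of the symbols and $z=c_1(N)$, then $\scT_{l,k}(V-N)=\scT_{l,k}(V)+\bar z\,\scT_{l,k+1}(V)$.
\item $\pi_p\scT_{l,k}(H_p-E_q)=\scT_{l-1,k}(H_{p+1}-E_q)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\scS(V;t)=f(t)\,t/(t+\beta)$ for a power series $f$ with $f(-\beta)=1$, which gives (a). Part (b) follows from $(1-zt)/(1+\beta z)=1+\bar z(t+\beta)$. Part (c) follows from
\[
\pi_p\Bigl(\frac{1+\beta x_p}{1-x_pt}\Bigr)=t\cdot\frac{1+\beta x_p}{1-x_pt}\cdot\frac{1+\beta x_{p+1}}{1-x_{p+1}t}.\qedhere
\]
\end{proof}

A skew shape $\theta=\lambda/\mu$ with $d$ rows is the set of boxes $(i,k)$ with $1\le i\le d$ and $\mu_i<k\le\lambda_i$. A \emph{labelling} of $\theta$ is a pair of sequences $A=(A_1,\dots,A_d)$ and $B=(B_1,\dots,B_d)$ in $\Lambda$. Its determinant is
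\[
\Delta_\theta(A,B)=\det\bigl(\scT_{\lambda_i-\mu_j,\,i-j}(A_i-B_j)\bigr)_{1\le i,j\le d}.
\]
The \emph{components} of $\theta$ are obtained by cutting between rows $r$ and $r+1$ whenever $\lambda_{r+1}\le\mu_r$. By Lemma \ref{lemT}(a) the matrix is block triangular. Hence $\Delta_\theta(A,B)$ is the product of the determinants of the components, and an empty row contributes $1$. From now on we discard empty rows.

\section{Skew vexillary permutations}\label{SecSkew}

A \emph{diagram} is a finite set $D$ of boxes. Two diagrams are \emph{equivalent} if, apart from empty rows and columns, they differ by a permutation of the rows and a permutation of the columns. A \emph{rectangle} of $D$ is a nonempty subset $\rho=R\times C\subset D$, where $R$ and $C$ need not be intervals. Its height is $\hgt\rho=|R|$ and its width is $\wid\rho=|C|$. The maximal rectangles form a poset $\Rect(D)$ under inclusion of row sets, or equivalently under reverse inclusion of column sets. Part (a) of the next lemma is standard in formal concept analysis \cite{GW}.

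\begin{lem}\label{lemPoset}
\begin{enumerate}[(a)]
\item If there is an isomorphism $\Rect(D)\cong\Rect(D')$ preserving heights and widths, then $D$ and $D'$ are equivalent.
\item We have $|D|=\sum(-1)^k\hgt(\rho_0)\wid(\rho_k)$, summed over all nonempty chains $\rho_0<\dots<\rho_k$ in $\Rect(D)$.
\end{enumerate}
\end{lem}
\begin{proof}
For a nonempty row $i$, let $\rho^i$ be the maximal rectangle whose columns are those meeting row $i$. A maximal rectangle $\rho$ uses row $i$ exactly when $\rho\ge\rho^i$. In the same way, each nonempty column $c$ has a maximal rectangle $\tau^c$ such that $\rho$ uses column $c$ exactly when $\rho\le\tau^c$. Thus $(i,c)\in D$ if and only if $\rho^i\le\tau^c$. By M\"obius inversion, the heights determine the numbers $\sharp\{i\mid\rho^i=\rho\}$, and the widths determine the numbers $\sharp\{c\mid\tau^c=\rho\}$. This proves (a).

The product $\hgt(\rho_0)\wid(\rho_k)$ counts the boxes common to all members of the chain. The maximal rectangles containing a given box form a poset with a least element, so the signed number of its nonempty chains is $1$. This proves (b).
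\end{proof}

The diagram of $w\in S_n$ is $D(w)=\{(p,q)\mid w(p)>q,\ w^{-1}(q)>p\}$, and it has $\ell(w)$ boxes. The essential set $\Ess(w)$ consists of the $(p,q)\in D(w)$ with $w(p+1)\le q$ and $w^{-1}(q+1)\le p$. The rank conditions at these boxes define $X_w$ as a scheme \cite{Fu}. Put
\[
R(p,q)=\{i\le p\mid w(i)>q\},\qquad C(p,q)=\{k\le q\mid w^{-1}(k)>p\},
\]
and $\Box(p,q)=R(p,q)\times C(p,q)\subset D(w)$. The two factors have $p-r_w(p,q)$ and $q-r_w(p,q)$ elements.

\begin{lem}\label{lemEss}
If $(p,q)\in\Ess(w)$ and $\Box(p,q)\subset\Box(p',q')$, then $(p',q')=(p,q)$. The map $(p,q)\mapsto\Box(p,q)$ is a bijection from $\Ess(w)$ to $\Rect(D(w))$. For essential boxes, $\Box(p,q)\le\Box(p',q')$ holds if and only if $p\le p'$ and $q\ge q'$.
\end{lem}
\begin{proof}
If $(p,q)$ is essential, then $R(p,q)$ contains $p$ and $w^{-1}(q+1)$, and $C(p,q)$ contains $q$ and $w(p+1)$. The inclusion therefore forces $p\le p'<p+1$ and $q\le q'<q+1$.

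Every rectangle $R\times C$ lies in $\Box(\max R,\max C)$. By the first assertion, distinct essential boxes thus give distinct maximal rectangles. Conversely, let $R\times C$ be maximal. It equals $\Box(p,q)$ for $p=\max R$ and $q=\max C$. If $w(p+1)>q$ we could add row $p+1$ to it, and if $w^{-1}(q+1)>p$ we could add column $q+1$. So $(p,q)$ is essential. The last assertion follows from the definition of $R(p,q)$ and from $p=\max R(p,q)$, $q=\max C(p,q)$.
\end{proof}

For $(p,q)\in\Ess(w)$ and $\rho=\Box(p,q)$, we call $V_\rho=H_p-E_q$ the \emph{label} of $\rho$. We have
\begin{equation}\label{eqlabel}
\rk V_\rho=\hgt\rho-\wid\rho,\qquad\quad \rho\le\rho'\iff V_\rho\le V_{\rho'}.
\end{equation}

\begin{defn}[\cite{Ho}]
A permutation $w$ is \emph{skew vexillary of shape} $\theta$ if $D(w)$ is equivalent to the skew shape $\theta$.
\end{defn}

Let $\theta=\lambda/\mu$. We say that $(i,j)$ is an \emph{overlap} if $j\le i$ and $\lambda_i>\mu_j$. Let $i^+$ be the last index with $\lambda_{i^+}=\lambda_i$, and $j^-$ the first index with $\mu_{j^-}=\mu_j$. The maximal rectangles of $\theta$ are the sets
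\[
\rho(i,j)=[j^-,i^+]\times(\mu_j,\lambda_i]
\]
for the overlaps $(i,j)$. If $w$ is skew vexillary of shape $\theta$, we fix an equivalence and use it to identify $\Rect(\theta)$ with $\Rect(D(w))$. Then each $\rho(i,j)$ has a label.

\begin{defn}
A labelling $(A,B)$ of $\theta$, involving only symbols of index less than $n$, is \emph{adapted} to $w$ if $A_i-B_j=V_{\rho(i,j)}$ for every overlap $(i,j)$.
\end{defn}

\begin{lem}\label{lemAdapted}
Adapted labellings exist. On each component they are unique up to adding a common element to all $A_i$ and $B_j$. If rows $i$ and $i+1$ lie in one component, then $A_i\le A_{i+1}$ and $B_i\le B_{i+1}$. Moreover $A_i=A_{i^+}$ and $B_j=B_{j^-}$.
\end{lem}
\begin{proof}
We may work in one component. Write $V_{ij}=V_{\rho(i,j)}$. The equations for the overlaps $(i,i)$ and $(i+1,i)$ have a solution, unique up to a common summand. It satisfies
\[
A_{i+1}-A_i=V_{i+1,i}-V_{ii},\qquad B_{i+1}-B_i=V_{i+1,i}-V_{i+1,i+1}.
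\]
Both differences are nonnegative by \eqref{eqlabel}. The first vanishes if $\lambda_i=\lambda_{i+1}$, and the second if $\mu_i=\mu_{i+1}$. The remaining equations follow by induction on $i-j$ once we show that
\begin{equation}\label{eqcocycle}
V_{ij}+V_{i-1,j+1}=V_{i-1,j}+V_{i,j+1}
\end{equation}
for each overlap with $i\ge j+2$.

This is clear if $\lambda_{i-1}=\lambda_i$ or $\mu_j=\mu_{j+1}$. Otherwise $\rho(i-1,j)=R_1\times C_1$ and $\rho(i,j+1)=R_2\times C_2$ are incomparable, and
\[
\rho(i,j)=(R_1\cup R_2)\times(C_1\cap C_2),\qquad \rho(i-1,j+1)=(R_1\cap R_2)\times(C_1\cup C_2).
\]
In $D(w)$, the two incomparable rectangles are $\Box(p,q)$ and $\Box(p',q')$ in some order, with $p<p'$ and $q<q'$. The displayed rectangles are then contained in $\Box(p',q)$ and $\Box(p,q')$ respectively. By Lemma \ref{lemEss} their labels are $H_{p'}-E_q$ and $H_p-E_{q'}$, and \eqref{eqcocycle} follows.
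\end{proof}

\begin{exm}\label{exm1}
The permutation $w=32514$ contains both $2143$ and $321$. Rows $3,2,1$ of $D(w)$ are $\{1,4\},\{1\},\{1,2\}$. Putting the columns in the order $2,1,4$ gives $\theta=(3,2,2)/(1,1,0)$. The essential boxes are $(3,4),(3,1),(1,2)$, and an adapted labelling is
\[
A=(H_3-E_4,\ H_3-E_1,\ H_3-E_1),\qquad B=(0,\ 0,\ H_3-E_1-H_1+E_2).
\]
\end{exm}

\section{Determinant formula of skew vexillary loci}\label{SecMain}

We can now state the main result.

\begin{thm}\label{thmMain}
Let $w\in S_n$ be skew vexillary of shape $\theta=\lambda/\mu$ with $d$ rows, and let $(A,B)$ be an adapted labelling. If $X_w$ has pure codimension $\ell(w)$, then in $\CK^*(X)$ we have
\begin{equation}\label{eqMain}
[X_w]=\det\left(\sum_{s=0}^\infty\binom{i-j}{s}\beta^s\,\scS_{\lambda_i-\mu_j+j-i+s}(A_i-B_j)\right)_{1\le i,j\le d}.
\end{equation}
\end{thm}

\begin{rem}
The right hand side is $\Delta_\theta(A,B)$. For vexillary $w$ we can take $\mu=0$ and $B=0$. Then \eqref{eqMain} is the second formula of \cite[Theorem 4.1]{HM}, up to the row operations provided by Lemma \ref{lemT}(b).
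\end{rem}

\subsection{The $321$-avoiding case}\label{Sec321}
Let $p_1>\dots>p_d\ge1$ and $q_1>\dots>q_d$ be integers with $q_i\ge p_i$. Let $v$ be the permutation with $v(p_i)=q_i+1$ which is increasing on the remaining positions $e_1<e_2<\cdots$. Put
\[
\tilde\lambda_i=q_i-d+i,\qquad \tilde\mu_i=p_i-d+i-1.
\]
Exactly $\tilde\mu_i$ of the positions $e_k$ precede $p_i$, and exactly $\tilde\lambda_i$ of the values $v(e_k)$ are at most $q_i$. So the inversions of $v$ are the pairs $(p_i,e_k)$ with $\tilde\mu_i<k\le\tilde\lambda_i$, and $v$ is skew vexillary of shape $\tilde\lambda/\tilde\mu$. A maximal rectangle with first row $j$ and last row $i$ has essential box $(p_j,q_i)$. Indeed, its largest row in $D(v)$ is $p_j$, and $i=i^+$ means that $q_i$ is one of the values $v(e_k)$.

The following is the formula of \cite{ACT}, written with Segre classes. To fix conventions we derive it by divided differences, following the method of \cite{Wa}; see also \cite{Ma}.

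\begin{prop}\label{prop321}
We have $G_v(x|b)=\det\bigl(\scT_{\tilde\lambda_i-\tilde\mu_j,\,i-j}(H_{p_j}-E_{q_i})\bigr)$. The determinant is unchanged if each $H_{p_j}-E_{q_i}$ is replaced by $H_{p_{j^-}}-E_{q_{i^+}}$.
\end{prop}
\begin{proof}
We have $p_j=p_{j^-}-(j-j^-)$. By Lemma \ref{lemT}(b), passing from $H_{p_{j^-}}$ to $H_{p_j}$ adds to column $j$ a combination of the columns $j^-,\dots,j-1$. Likewise $q_i=q_{i^+}+(i^+-i)$, and passing from $E_{q_{i^+}}$ to $E_{q_i}$ adds to row $i$ a combination of the rows $i+1,\dots,i^+$. This proves the second assertion.

For the first we use induction on $|\tilde\mu|$. If $\tilde\mu=0$, then $v$ is Grassmannian with descent at $p_1=d$, and $G_v=\det(\scT_{\tilde\lambda_i,i-j}(H_d-E_{q_i}))$ by \cite{HIMN} or \cite[Theorem 5.1]{HM}. The column operations above give the claim. Otherwise let $j$ be the last index with $\tilde\mu_j>0$, and put $p=p_j-1$. Replacing $p_j$ by $p$ gives the permutation $vs_p$, of length $\ell(v)+1$. In its determinant all columns except the $j$-th are symmetric in $x_p,x_{p+1}$. Now apply $\pi_p$ and Lemma \ref{lemT}(c).
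\end{proof}

\subsection{Change of flags}
Suppose that the flags are split, so that $H_p=L_1\oplus\dots\oplus L_p$ and $E_q=M_1\oplus\dots\oplus M_q$. Let $\varphi_{kl}\colon M_l\to L_k$ be the components of the given map $\varphi$. For a large integer $K$, let $W$ be the direct sum of $K$ numbered copies of each of $L_1,\dots,L_{n-1},M_1,\dots,M_{n-1}$. Define $\Phi\colon W\to W$ as the sum of the identity and of the maps $\varphi_{kl}$ from every copy of $M_l$ to every copy of $L_k$. For $P\in\Lambda$ with $P\ge0$, let $W(P)$ be the summand of $W$ formed by the first copies of each line bundle, in the numbers prescribed by $P$.

\begin{lem}\label{lemBlock}
Let $P,Q\ge0$ satisfy $Q-P=H_p-E_q$, and let $\Phi_{P,Q}$ be the composite $W(P)\subset W\xrightarrow{\Phi}W\surj W(Q)$. For $0\le a\le p$, the conditions
\[
\rk\Phi_{P,Q}\le\rk Q-a\qquad\text{and}\qquad\rk(E_q\to H_p)\le p-a
\]
define the same subscheme of $X$.
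\end{lem}
\begin{proof}
Let $L'$ be the sum of the copies of the $L_k$ in $W(P)$, and $M'$ the sum of the copies of the $M_l$ in $W(Q)$. Then $W(P)=L'\oplus M'\oplus E_q$ and $W(Q)=L'\oplus M'\oplus H_p$, and
\[
\Phi_{P,Q}=\begin{pmatrix}1&*&*\\0&1&0\\0&*&\varphi\end{pmatrix}.
\]
Invertible row and column operations clear the starred blocks without changing the ideals of minors.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}
By Jouanolou's trick, there is a torsor under a vector bundle over $X$ whose total space is affine. Pulling back to it is an isomorphism on $\CK^*$ and preserves fundamental classes. So we may assume that the flags are split.

For each component of $\theta$ choose a combination $N$ of the symbols of index less than $n$. For the rows of that component put
\[
P_i=N-A_i,\qquad Q_j=N-B_j,\qquad q_i=\rk P_i+i^+-i,\qquad p_j=\rk Q_j+j^--j.
\]
For an overlap $(i,j)$ we have $Q_j-P_i=V_{\rho(i,j)}$, which has rank $(i^+-j^-+1)-(\lambda_i-\mu_j)$ by \eqref{eqlabel}. In the notation of Section \ref{Sec321}, this says that
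\[
\tilde\lambda_i-\tilde\mu_j=q_i-p_j+i-j+1=\lambda_i-\mu_j .
\]
Hence the numbers $\tilde\lambda_i-\lambda_i$ and $\tilde\mu_j-\mu_j$ all take one value on each component.

Choose the elements $N$ from the bottom component upwards, each with sufficiently large coefficients. By Lemma \ref{lemAdapted} we then have $P_1\ge\dots\ge P_d\ge0$ and $Q_1\ge\dots\ge Q_d\ge0$. Also $\tilde\lambda/\tilde\mu$ is a skew shape, obtained from $\theta$ by sliding its components horizontally while keeping them separate. Thus the $p_j$ and $q_i$ define a permutation $v$ as in Section \ref{Sec321}, with $\ell(v)=|\theta|=\ell(w)$.

Take $K$ large. By ordering the line summands of $W$ in two ways, we obtain a full flag $E'_\bullet$ of subbundles which contains all $W(P_i)$, and a full flag $H'_\bullet$ of quotients which contains all $W(Q_j)$. Explicitly,
\[
E'_{q_{i^+}}=W(P_i),\qquad H'_{p_{j^-}}=W(Q_j).
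\]
Let $X'_v$ be the degeneracy locus of $v$ for these flags and the map $\Phi$.

The essential conditions of both $v$ and $w$ are indexed by $\Rect(\theta)$. Let $\rho$ have first row $j$, last row $i$, height $a$ and label $H_p-E_q$. The corresponding condition for $X'_v$ is $\rk\Phi_{P_i,Q_j}\le\rk Q_j-a$, and the one for $X_w$ is $\rk(E_q\to H_p)\le p-a$. By Lemma \ref{lemBlock}, $X'_v=X_w$ as schemes. In particular $X'_v$ has pure codimension $\ell(v)$, so \eqref{eqXG} and Proposition \ref{prop321} give
\[
[X_w]=[X'_v]=\det\bigl(\scT_{\tilde\lambda_i-\tilde\mu_j,\,i-j}(Q_j-P_i)\bigr).
\]
This matrix is block triangular and has the same diagonal blocks as the matrix in \eqref{eqMain}. \qed

\section{Skew vexillary double Grothendieck polynomials}\label{SecGro}

\begin{thm}\label{thmGro}
Let $w$ be skew vexillary of shape $\theta$, with an adapted labelling $(A,B)$. Then $G_w(x|b)=\Delta_\theta(A,B)$ in $\ZZ[\beta][[x,y]]$, where $b_i=\bar y_i$.
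\end{thm}
\begin{proof}
On $(\PP^k)^{2n-2}$, let the $L_i$ and $M_i$ be the hyperplane bundles of the factors. Let $X$ be the total space of $\operatorname{Hom}(E_{n-1},H_{n-1})$, with its tautological map. Then $X_w$ has codimension $\ell(w)$ by \cite{Fu}, and $\CK^*(X)=\ZZ[\beta][x,y]/(x_i^{k+1},y_i^{k+1})$. Compare \eqref{eqXG} with Theorem \ref{thmMain} and let $k$ tend to infinity.
\end{proof}

At $\beta=0$, the polynomial $G_w$ becomes the double Schubert polynomial $\frS_w(x;y)$. We write $h_k(V)$ for the value of $\scS_k(V)$ at $\beta=0$. It is a polynomial of degree $k$, and it is zero for $k<0$.

\begin{exm}
With the labelling of Example \ref{exm1},
\[
\frS_{32514}=\det\begin{pmatrix}
h_2(H_3-E_4)&h_3(H_3-E_4)&h_5(H_1+E_1-E_2-E_4)\\
1&h_1(H_3-E_1)&h_3(H_1-E_2)\\
0&1&h_2(H_1-E_2)
\end{pmatrix}.
\]
The upper right entry involves $M_2$ with coefficient $-2$, so its bundle is not of the form $H_p-E_q$.
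\end{exm}

\section{Converse of the determinant formula}\label{SecConv}

In this section $\beta=0$. Since a formula in $\CK^*$ specializes to one in the Chow ring, this only strengthens the converse. Let $\sigma\colon\Lambda\to\Lambda$ raise all indices by one.

\begin{defn}
A \emph{stable determinant formula} for $w$ consists of a skew shape $\lambda/\mu$ and elements $V_{ij}\in\Lambda$ such that
\[
\frS_{1^m\times w}=\det\bigl(h_{\lambda_i-\mu_j+j-i}(H_m-E_m+\sigma^mV_{ij})\bigr)_{1\le i,j\le d}\qquad\text{for all }m\ge0.
\]
It is \emph{flagged} if $V_{ij}=A_i-B_j$ with $A_1\le\dots\le A_d$ and $B_1\le\dots\le B_d$.
\end{defn}

No relation between $w$ and the shape or the bundles is assumed here. By an \emph{inflation} of $w$ we mean a permutation obtained by replacing each entry with a nonempty increasing run of consecutive values.

\begin{thm}\label{thmConv}
For a permutation $w$ the following are equivalent.
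\begin{enumerate}[(i)]
\item $w$ is skew vexillary.
\item $w$ has a flagged stable determinant formula.
\item Every inflation of $w$ has a stable determinant formula.
\end{enumerate}
The shape of any formula as in \textup{(ii)} is equivalent to $D(w)$.
\end{thm}

The proof is an induction on the length, in which we pass to the leading coefficients in $y_1$ and in $x_1$. We will use the theorem of \cite{BRW} that the Schur function of a connected skew shape is irreducible in the ring of symmetric functions.

\subsection{Leading coefficients}

\begin{lem}\label{lemLeadS}
Let $v\ne\mathrm{id}$ fix $1,\dots,m$, where $m\ge1$. There is a permutation $v'$ fixing $1,\dots,m$ with the following properties. The leading coefficient of $\frS_v$ in $y_1$ is a nonzero constant times $\frS_{v'}(x;y_2,y_3,\dots)$. The essential boxes of $v'$ are the $(p,q-1)$ such that $(p,q)\in\Ess(v)$ has a rectangle of width at least $2$, and $r_{v'}(p,q-1)=r_v(p,q)$ for these boxes. The transposed statement holds for $x_1$.
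\end{lem}
\begin{proof}
Let $v\in S_N$, and let $Z$ be the variety of $N\times N$ matrices satisfying the rank conditions of $v$. It is irreducible. For the torus which acts on entry $(k,l)$ with weight $x_k-y_l$, its equivariant class is $\frS_v$ \cite{Fu,KM}. Let $Z'$ be the image of $Z$ under deletion of the first column. Replacing a column by zero does not increase ranks. So $Z'$ is closed, and it is cut out by the conditions $(p,q-1,r_v(p,q))$ for $(p,q)\in\Ess(v)$. Here $(p,q,r)$ stands for the condition that the northwest $p\times q$ corner has rank at most $r$. The vacuous conditions in this list are exactly those coming from rectangles of width $1$. Since $Z'$ is irreducible and stable under the two Borel groups, it is a matrix Schubert variety. Up to free rows and columns, it is therefore the variety of a permutation $v'$. All the ranks $r_v(p,q)$ in the list are at least $m$, so $v'$ fixes $1,\dots,m$.

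The subtorus corresponding to $y_1$ acts trivially on $Z'$. So the class of $Z$ in $Z'\times\mathbb A^N$ can be written as $\sum_{k\le c}y_1^k\alpha_k$. Here $c$ is the codimension of $Z$ in $Z'\times\mathbb A^N$, and $\alpha_k$ is a class of codimension $c-k$ on $Z'$, equivariant for the rest of the torus. Thus $\alpha_c=\gamma[Z']$. A general fibre of $Z\to Z'$ is a cone of codimension $c$ in $\mathbb A^N$, and restriction to it shows that $\pm\gamma$ is its degree. Hence $\gamma\ne0$, which gives the leading coefficient.

It remains to find $\Ess(v')$. Suppose that a family of conditions implies a nonvacuous condition $(p,q,r)$. Take the matrix whose only nonzero entries are $1$'s on the antidiagonal of the square of side $r+1$ with southeast corner $(p,q)$. It must violate some member $(p',q',r')$ of the family. With $a_+=\max(a,0)$, this means that
\begin{equation}\label{eqimply}
r'+(p-p')_++(q-q')_+\le r.
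\end{equation}
The relation \eqref{eqimply} is a partial order on conditions. It follows that two antichains of nonvacuous conditions which define the same set are equal.

The essential conditions of any permutation form an antichain. To see this, walk from $(p',q')$ to $(p,q)$ along a shortest lattice path. If \eqref{eqimply} held, every step which raises a coordinate would raise the rank, and every step which lowers a coordinate would keep it. Neither can happen on a step which ends at an essential box. Finally, \eqref{eqimply} is unchanged when $q$ and $q'$ are both lowered by one. So the nonvacuous conditions in our list form an antichain, and they are the essential conditions of $v'$.
\end{proof}

Call a labelling $(A,B)$ of $\theta$ an \emph{$m$-labelling} if, for $i,j$ in one component, $A_i-B_j-(H_m-E_m)$ involves only symbols of index greater than $m$. Setting $y=0$ and $x_k=0$ for $k>m$ then turns $\Delta_\theta(A,B)$ into $s_\theta(x_1,\dots,x_m)$. In particular $\Delta_\theta(A,B)\ne0$ if $m\ge|\theta|$.

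For any labelling, we give a maximal rectangle $\rho$ of $\theta$ with first row $j$ and last row $i$ the label $V_\rho=A_i-B_j$. We call the labelling \emph{monotone} if $A$ and $B$ are weakly increasing on each component. In that case $\rho\le\rho'$ implies $V_\rho\le V_{\rho'}$.

\begin{lem}\label{lemLeadD}
Let $(A,B)$ be an $m$-labelling of $\theta$, where $m>|\theta|>0$. Take the leading coefficient of $\Delta_\theta(A,B)$ in $y_1$, and lower the indices of the remaining $y_k$ and $M_k$ by one. The result is $\pm\Delta_{\theta'}(A',B')$ for an $(m-1)$-labelling of a smaller shape $\theta'$, which is monotone if $(A,B)$ is. The poset $\Rect(\theta')$ is isomorphic to the subposet of $\Rect(\theta)$ formed by the rectangles of width at least $2$. Under this isomorphism heights are kept, widths drop by one, and labels change by deleting $M_1$ and lowering indices. The same holds for $x_1$ and $L_1$, with height and width exchanged.
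\end{lem}
\begin{proof}
Leading coefficients are multiplicative, so we may assume that $\theta$ is connected. Put $\nu_{ij}=\lambda_i-\mu_j+j-i$.

For $y_1$, write $A_i-B_j=U_{ij}-M_1$. The entries are $h_{\nu_{ij}}(U_{ij})-y_1h_{\nu_{ij}-1}(U_{ij})$. So the degree is at most $d$, and the coefficient of $y_1^d$ is, up to sign, the determinant for $\theta'=(\lambda_1-1,\dots,\lambda_d-1)/\mu$.

For $x_1$, write $A_i-B_j=U_{ij}+L_1$. As Laurent series in $x_1^{-1}$, the entries are
\[
x_1^{\nu_{ij}}\sum_{k\ge0}h_k(U_{ij})x_1^{-k}\;-\;\sum_{k\ge1}h_{\nu_{ij}+k}(U_{ij})x_1^{-k}.
\]
The first term is a factor depending on $i$ times a factor depending on $j$. These terms therefore form a matrix of rank one, and in the multilinear expansion of the determinant at most one of them is used. A term which uses the one in position $(i,j)$ has degree at most $\nu_{ij}-d+1$, and the term which uses none has degree at most $-d$. The largest of these bounds is attained only at $(i,j)=(1,d)$. The corresponding coefficient is
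\[
\pm\det\bigl(h_{\nu_{ij}+1}(U_{ij})\bigr)_{2\le i\le d,\ 1\le j\le d-1}.
\]
Up to sign, this is the determinant for $\theta'=(\lambda_2,\dots,\lambda_d)/(\mu_1,\dots,\mu_{d-1})$, with the labelling induced by $(A_2,\dots,A_d)$ and $(B_1,\dots,B_{d-1})$.

In both cases we have an $(m-1)$-labelling with $|\theta'|\le m-1$. So the coefficient we found is nonzero, and it is the leading one. The statements on rectangles follow from the formula for $\rho(i,j)$ in Section \ref{SecSkew}.
\end{proof}

\subsection{Recovering the diagram}
We call a maximal rectangle of size $1\times1$ an \emph{isolated box}. It is incomparable with all other maximal rectangles. Let $\iota(D)$ be the number of isolated boxes of $D$, and $\Rect^\circ(D)$ the poset of the other maximal rectangles.

\begin{prop}\label{propRigid}
Let $v$ fix $1,\dots,m$, where $m>\ell(v)$. Suppose that $\frS_v=\gamma\Delta_\theta(A,B)$ for some $\gamma\in\QQ^\times$ and some monotone $m$-labelling. Then there is an isomorphism $\Rect(\theta)\cong\Rect(D(v))$ which preserves heights, widths and labels.
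\end{prop}
\begin{proof}
Put $D=D(v)$. Comparing degrees gives $|\theta|=|D|$. We use induction on this number, the case $0$ being trivial.

By Lemmas \ref{lemLeadS} and \ref{lemLeadD}, the induction hypothesis applies to the leading coefficients in $y_1$ and in $x_1$. This gives an isomorphism between the subposets of rectangles of width at least $2$, and another between those of height at least $2$. Both preserve heights, widths and labels. They agree where both are defined, since a maximal rectangle of $D$ is determined by its label. So they combine into a bijection $\Rect^\circ(\theta)\to\Rect^\circ(D)$, by which we identify the two sets.

Suppose that $\rho<\rho'$ holds in only one of the two orders. Then $\hgt\rho<\hgt\rho'$ and $\wid\rho>\wid\rho'$, and the two rectangles do not both lie in one of our subposets. Hence $\hgt\rho=1$ and $\wid\rho'=1$, so $\rho$ is minimal and $\rho'$ is maximal. No rectangle lies strictly between them. Such a rectangle would have height and width at least $2$, and $\rho<\rho'$ would then hold in both orders by transitivity. So the only chain containing both is $\{\rho,\rho'\}$, and it contributes $-1$ in Lemma \ref{lemPoset}(b). Let $\kappa(\theta)$ and $\kappa(D)$ count the relations which hold only in $\theta$ and only in $D$. From $|\theta|=|D|$ we obtain
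\begin{equation}\label{eqcount}
\iota(\theta)-\kappa(\theta)=\iota(D)-\kappa(D).
\end{equation}

If $\rho\le\rho'$ in $\theta$, then $V_\rho\le V_{\rho'}$ by monotonicity, and so $\rho\le\rho'$ in $D$ by \eqref{eqlabel}. Thus $\kappa(\theta)=0$.

An isolated box of $D$ is an essential box $(p,p)$ with $r_v(p,p)=p-1$, and $p>m$. In this case $v$ permutes $1,\dots,p-1$ and exchanges $p$ and $p+1$. By the product rule $\frS_{v_1\times v_2}=\frS_{v_1}\frS_{1^k\times v_2}$ for $v_1\in S_k$, the linear form $\frS_{s_p}=h_1(H_p-E_p)$ divides $\frS_v$. So it divides the determinant of some component $\eta$ of $\theta$. Specializing, we see that $x_1+\dots+x_m$ divides $s_\eta(x_1,\dots,x_m)$. Since $m\ge|\eta|$, it follows that $s_1$ divides $s_\eta$ as a symmetric function, and $\eta$ is a single box by \cite{BRW}. Its determinant is the linear form $h_1(V_\eta)$. Comparing coefficients of $x_1$ gives $V_\eta=H_p-E_p$.

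We have found a label-preserving injection from the isolated boxes of $D$ to those of $\theta$. By \eqref{eqcount} it is a bijection and $\kappa(D)=0$.
\end{proof}

For generic sizes the labels are not needed. If $v$ fixes $1,\dots,m$, let $F_v^{(m)}$ be obtained from $\frS_v$ by setting $x_k=y_k=0$ for $k>m$. At $y=0$ it is the Stanley symmetric function of $v$ in $m$ variables, which is nonzero for $m\ge\ell(v)$ \cite{St,BJS}.

\begin{prop}\label{propGeneric}
Let $v$ fix $1,\dots,m$, where $m>\ell(v)$. Assume that the maximal rectangles of $D(v)$ have pairwise distinct heights and pairwise distinct widths. If
\[
F_v^{(m)}=\gamma\det\bigl(h_{\lambda_i-\mu_j+j-i}(H_m-E_m)\bigr)
\]
for some $\gamma\in\QQ^\times$ and $\theta=\lambda/\mu$, then there is an isomorphism $\Rect(\theta)\cong\Rect(D(v))$ preserving heights and widths.
\end{prop}
\begin{proof}
We run the same induction. The leading coefficients in Lemma \ref{lemLeadS} survive the specialization, because Stanley symmetric functions are nonzero. After lowering indices we set the remaining variable of index $m$ to zero. The assumption on sizes passes to the new permutations, so the induction hypothesis applies with $m-1$. A maximal rectangle of $D=D(v)$ is now determined by its size. So the two isomorphisms again combine, and \eqref{eqcount} holds.

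If $\kappa(\theta)=\kappa(D)=0$ we are done. Otherwise there is exactly one exceptional relation $\rho<\rho'$, since only one rectangle has height $1$ and only one has width $1$. For the same reason $\iota(D)=0$. Then \eqref{eqcount} forces $\kappa(\theta)=\iota(\theta)=1$.

Let $r$ be the row of $\rho$, and $j,\dots,i$ the rows of $\rho'$. If $j<r<i$, then $\rho(r,j)$ lies strictly between $\rho$ and $\rho'$, which is impossible. After a half turn of $\theta$, which preserves $s_\theta$, we may assume that $j=r$. Then $\rho(r+1,r)=\rho'$, so $\lambda_{r+1}=\mu_r+1$. Split $\theta$ into two skew shapes: rows $1,\dots,r$, and the later rows together with a second copy of the box $(r,\mu_r+1)$. Place the two in disjoint rows and columns. This keeps all maximal rectangles and removes only the relation $\rho<\rho'$. Now delete the isolated box and call the result $\tilde\theta$.

By Lemma \ref{lemPoset}(a), $v$ is skew vexillary of shape $\tilde\theta$. So Theorem \ref{thmGro} gives $s_{\tilde\theta}=\gamma s_\theta$. The right side is divisible by $s_1$. The left side is not, by \cite{BRW}, because $\tilde\theta$ has no isolated box. This contradiction finishes the proof.
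\end{proof}

\subsection{Proof of Theorem \ref{thmConv}}
Let $w$ be skew vexillary, with an adapted labelling $(A,B)$. By Lemma \ref{lemAdapted} we can choose the common summands so that $A$ and $B$ are weakly increasing on all of $\theta$. Passing to $1^m\times w$ replaces each label $V_\rho$ by $H_m-E_m+\sigma^mV_\rho$. So the sequences $H_m-E_m+\sigma^mA_i$ and $\sigma^mB_j$ are adapted to $1^m\times w$, and Theorem \ref{thmGro} gives (ii). Inflation repeats rows and columns of the diagram, so it preserves skew vexillarity. This gives (iii).

Assume (ii). Apply Proposition \ref{propRigid} to $1^m\times w$ with $m>\ell(w)$. By Lemma \ref{lemPoset}(a), the shape of the formula is equivalent to $D(w)$.

Assume (iii). Let $\tilde w$ be the inflation in which the $i$-th entry becomes a run of length $2^i$. Distinct maximal rectangles of $D(w)$ have distinct row sets and distinct column sets. So the maximal rectangles of $D(\tilde w)$ have distinct heights and distinct widths. In a stable formula for $\tilde w$, take $m>\ell(\tilde w)$ and set all variables of index greater than $m$ to zero. By Proposition \ref{propGeneric} and Lemma \ref{lemPoset}(a), $\tilde w$ is skew vexillary. Since $D(w)$ is obtained from $D(\tilde w)$ by deleting rows and columns, so is $w$. \qed

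\begin{rem}
Stability cannot be dropped. The permutation $3254761$ is not skew vexillary, but its double Schubert polynomial is a product of linear forms, and hence a triangular determinant.
\end{rem}

\begin{rem}
The assumption on sizes in Proposition \ref{propGeneric} cannot be dropped either. For $w=41728635$ the nonempty rows of $D(w)$ are
\[
\{1,2,3\},\quad\{2,3,5,6\},\quad\{3,5,6\},\quad\{3,5\}.
\]
Only the column order $1,2,3,5,6$ and its reverse make them intervals. In these orders the second row extends past the last row at both ends, so $w$ is not skew vexillary. By the dominance bounds of \cite{St}, every Schur function in the Stanley symmetric function $F_w$ has exactly four rows. By Lemmas \ref{lemLeadS} and \ref{lemPoset}(a) and Theorem \ref{thmGro}, removing their first columns gives $s_{4321/2}=s_{4321/11}$. Hence $F_w=s_{5432/11}$ is a skew Schur function. So the implication from (ii) to (i) cannot be read off from $F_w$. We do not know whether an individual permutation which is not skew vexillary can have a stable determinant formula that is not flagged.
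\end{rem}

\end{document}
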